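\documentclass[11pt, reqno]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\VNP}{\mathrm{VNP}}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Per}{\mathrm{PER}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Imm}{\mathrm{IM}}
\newcommand{\imm}{\mathrm{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\lambn}{\la^{(n)}}
\newcommand{\Imlan}{\Imm_{\lambn}}

\begin{document}

\title[Completeness of immanants over every field]
{Completeness of immanants under projections, over every field}
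\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An immanant is a sum over permutations weighted by an irreducible
character of the symmetric group, and is indexed by a Young diagram.
We define the excess of a diagram to be the number of boxes outside
its first column; in characteristic $2$ we take the smaller of this
and the number of boxes outside its first row. We prove that, over
any field, a family of immanants of polynomial size and excess
$\Omega(n^\delta)$, $\delta>0$, is $\VNP$-complete under Valiant's
projections. Previously, completeness in this generality was known in
characteristic $0$ under oracle reductions, and completeness under
projections was known for special shapes. We also show that immanants
of slowly growing excess project to clique polynomials. This gives a
dichotomy in every characteristic, and answers the algebraic form of
a question of Curticapean on modular immanants.
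\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Valiant's theory \cite{val} compares families of polynomials over a
field $\F$ by means of \textit{projections}: one polynomial is
obtained from another by replacing each variable with a variable or a
scalar. The class $\VP$ consists of the families that are easy to
compute, and it contains the determinants. The class $\VNP$ is
believed to be larger. Two of its complete families are the
permanents and the Hamiltonian cycle polynomials
\begin{equation}
\Per_n=\sum_{\pi\in\cS_n}\prod_{i=1}^n X_{i,\pi(i)},\qquad
\HC_n=\sum_{\pi\text{ an $n$-cycle}}\ \prod_{i=1}^n X_{i,\pi(i)}.
\end{equation}
The second is complete over every field. The first is complete when
$\chr\F\neq2$, and it equals the determinant when $\chr\F=2$.

Let $\la=(\la_1,\la_2,\dots)$ be a partition of $n=|\la|$, identified
with its Young diagram, and let $\chi_\la$ be the corresponding
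irreducible character of the symmetric group $\cS_n$. Since
$\chi_\la$ has integer values, the \textit{immanant}
\begin{equation}
\Imm_\la=\sum_{\pi\in\cS_n}\chi_\la(\pi)\prod_{i=1}^n X_{i,\pi(i)}
\end{equation}
makes sense over every field. A single column gives the determinant
and a single row gives the permanent. We write $\la'$ for the
conjugate partition, and $b(\la)=n-\la'_1$ for the number of boxes
outside the first column. Thus $b(\la')$ counts the boxes outside the
first row.

In characteristic $0$ much is known. Hartmann \cite{ha} showed that
$\Imm_\la$ is easy when $b(\la)$ is bounded. B\"urgisser
\cite{bur1,bur_book} proved completeness for hooks and rectangles of
polynomially growing width, and conjectured it for all shapes of such
width. J.-L.~Brylinski and R.~Brylinski \cite{bb} proved completeness
under projections when the \textit{separation}
$\max_i(\la_i-\la_{i+1})$ grows polynomially, and asked about the
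staircases $(n,n-1,\dots,1)$. Diagrams of bounded width were studied
by Mertens and Moore \cite{mm} and by de Rugy-Altherre \cite{dra}.
Curticapean \cite{cur} then proved completeness whenever $b(\la)$
grows polynomially, together with a hardness result for slower
growth. The completeness theorems of \cite{dra,cur} are for
$c$-reductions, in which a circuit may call the immanant many times
as an oracle. For projections, B\"urgisser's problem about the
rectangles $(2^n)$ was solved only recently, by Dong, Wu and Gao
\cite{dwg}.

Positive characteristic is listed as an open problem in
\cite[Sec.~8]{cur}. Modulo $2$ we have $\Imm_\la=\Imm_{\la'}$, so
diagrams close to a row are easy, as well as diagrams close to a
column. Curticapean asks whether these are the only easy cases modulo
$2$, and which immanants are easy modulo an odd prime.

In this paper we treat projections and arbitrary fields together. We
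define the \textit{excess} of $\la$ over $\F$ by
\[
\beta(\la)=\begin{cases} b(\la)&\text{if }\chr\F\neq2,\\
\min\{b(\la),b(\la')\}&\text{if }\chr\F=2.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\F$ be any field, and let $(\lambn)$ be a family of partitions
such that
\begin{itemize}
\item[(i)] $|\lambn|$ is polynomially bounded in $n$;
\item[(ii)] $\beta(\lambn)=\Omega(n^\delta)$ for some $\delta>0$.
\end{itemize}
Then $(\Imlan)$ is $\VNP$-complete over $\F$ under projections.
\end{theorem}

The separation is at most $\la_1$, and $\la_1\le b(\la)+1$. So in
characteristic $0$ the theorem contains the main theorem of \cite{bb}
and proves B\"urgisser's conjecture for projections. It also contains
the completeness theorems of \cite{dra,cur,dwg}. (We do not recover
the $\#\mathrm P$-hardness or the exponential-time lower bounds of
\cite{cur}.) Condition (ii) cannot be weakened much. If
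$\beta(\lambn)=n^{o(1)}$, then by Corollary \ref{cor:easy}
completeness would give circuits of size $2^{n^{o(1)}}$ for all of
$\VNP$.

For slowly growing excess we use the \textit{clique polynomials}
\begin{equation}
\CL_{k,N}=\sum_{a_1,\dots,a_k=1}^N\ \prod_{1\le i<j\le k}
X_{i,a_i;j,a_j}\qquad (k\ge3).
\end{equation}

\begin{theorem}\label{thm:clique}
For every field $\F$ there is a constant $C$ such that $\Imm_\la$
projects to $\CL_{k,N}$ whenever $3\le k\le N$, $\beta(\la)\ge 2k^2$
and $|\la|\ge N^C$.
\end{theorem}

This answers Curticapean's two questions in Valiant's model, under a
nonuniform algebraic analog of the hypothesis
$\mathrm{FPT}\ne\mathrm W[1]$ (compare \cite{be}).

\begin{corollary}\label{cor:dichotomy}
Assume that for every $\gamma$ there is a $k$ such that $\CL_{k,N}$
needs circuits of size at least $N^\gamma$ over $\F$ for all large
$N$. Let $|\lambn|$ be polynomially bounded and $\Omega(n^\delta)$
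for some $\delta>0$. Then $(\Imlan)$ lies in $\VP$ if and only if
$\beta(\lambn)$ is bounded.
\end{corollary}

The obstacle in characteristic $p$ is that a reduction usually
produces its target multiplied by a sum of character values, and this
sum may be divisible by $p$. We avoid such sums. Let $h$ be the
largest hook length of $\la$. Among certain cycle types that contain
an $h$-cycle and on which $\chi_\la$ is nonzero in $\F$, we take one
with as many cycles as possible. If it has a second long cycle, then
splitting that cycle kills the character, and $\HC_m$ appears at
once. Otherwise it has many short cycles of one length. From these we
build a digraph in which every unwanted cycle cover either cancels or
has a cycle longer than $h$. In both cases a single character value
survives, and it is nonzero by choice. Diagrams close to a hook are
handled separately.

Section \ref{sec:valiant} contains the background and the upper
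bounds. In Section \ref{sec:proj} we state our projection results, of
which Proposition \ref{prop:proj} is the main one. They are proved in
Sections \ref{sec:covers}--\ref{sec:other}. We deduce the results
above in Section \ref{sec:final}.

The choice of cycle type just described is not explicit. This does
not matter for projections, but it matters for uniform reductions
between counting problems modulo $p$.

\begin{question}
Over a fixed prime field, can the projections of Proposition
\textup{\ref{prop:proj}(i)} be constructed in time polynomial in
$|\la|$?
\end{question}

\section{Immanant families and Valiant's classes over an arbitrary
field}\label{sec:valiant}

We fix an arbitrary field $\F$, and refer to \cite{bur_book} for
details of the following notions. The complexity $L(f)$ of a
polynomial $f$ is the least size of an arithmetic circuit over $\F$
computing it. A family $(f_n)$ lies in $\VP$ if the number of
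variables, the degree and the complexity of $f_n$ are polynomially
bounded. It lies in $\VNP$ if $f_n(X)=\sum_e g_n(X,e)$ for some
$(g_n)\in\VP$, where $e$ runs over all $0,1$ vectors of the
appropriate length.

We write $f\le g$, and say that $g$ \textit{projects to} $f$, if $f$
is a projection of $g$. This relation is transitive and implies
$L(f)\le L(g)$. A family $(f_n)\in\VNP$ is \textit{$\VNP$-complete}
if for every $(g_n)\in\VNP$ there is a polynomially bounded function
$t$ with $g_n\le f_{t(n)}$ for all $n$.

\begin{theorem}[Valiant \cite{val}; see
{\cite[Thm.~2.10, Cor.~3.19]{bur_book}}]\label{thm:valiant}
Let $(g_n)\in\VNP$. There is a polynomially bounded function
$m(n)\ge2$ such that $g_n\le\HC_{m(n)}$ and, if $\chr\F\ne2$, also
$g_n\le\Per_{m(n)}$.
\end{theorem}

One function serves for both statements because $\HC_m\le\HC_{m+1}$
and $\Per_m\le\Per_{m+1}$.

We use standard facts about symmetric functions from
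\cite[Chap.~I]{ma}. In particular, the characteristic map sends
$\chi_\la$ to the Schur function $s_\la$ and induction products to
products, and $\chi_{\la'}=\sgn\cdot\chi_\la$. The next result is due
to B\"urgisser in characteristic $0$ \cite[Prop.~4.1]{bur1}.

\begin{proposition}\label{prop:vnp}
If $|\lambn|$ is polynomially bounded, then $(\Imlan)\in\VNP$.
\end{proposition}

\begin{proof}
Let $\la$ have size $n$ and $\ell$ rows. By the Jacobi--Trudi
formula, $\chi_\la(\pi)=\sum_{(w,\phi)}\sgn(w)$. Here $w\in\cS_\ell$,
and $\phi:\{1,\dots,n\}\to\{1,\dots,\ell\}$ is constant on the cycles
of $\pi$ and takes each value $i$ exactly $\la_i-i+w(i)$ times.
Encode $\pi,w,\phi$ by $0,1$ matrices $P,W,\Phi$. Threshold functions
have Boolean formulas of polynomial size, so the valid triples are
recognized by such a formula. Replacing negation by $1-x$ and
conjunction by $xy$ turns it into a polynomial $V$, of polynomially
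bounded degree and complexity, which is $1$ on valid triples and $0$
on all other triples of $0,1$ matrices. Then
\[
\Imm_\la=\sum_{P,W,\Phi}V(P,W,\Phi)\,\det(W)
\prod_{i,j}(1-P_{ij}+P_{ij}X_{ij}).\qedhere
\]
\end{proof}

We write $\imm_\la(A)$ for the value of $\Imm_\la$ at a matrix $A$,
and $A[S]$ for the principal submatrix indexed by $S$.

\begin{lemma}\label{lem:expand}
Let $|\la|=n$ and $b=b(\la)$, and let $\tilde\la$ be $\la$ with its
first column removed. There are integer-valued class functions
$\theta_r$ on $\cS_r$, $0\le r\le b$, such that
$\theta_b=\chi_{\tilde\la}$ and
\begin{equation}\label{eq:expand}
\imm_\la(A)=\sum_{|S|\le b}\det A[S^c]
\sum_{\sig\in\mathrm{Sym}(S)}\theta_{|S|}(\sig)
\prod_{i\in S}A_{i,\sig(i)}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $s_\la=\det(e_{\la'_i-i+j})$ along the first row. This gives
$s_\la=\sum_{r=0}^b e_{n-r}g_r$, where $g_r$ is an integral symmetric
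function of degree $r$ and $g_b=s_{\tilde\la}$. Let $\theta_r$ be the
virtual character corresponding to $g_r$. The formula for an induced
character gives
\[
\chi_\la(\pi)=\sum_{|S|\le b,\ \pi(S)=S}
\theta_{|S|}(\pi|_S)\sgn(\pi|_{S^c}),
\]
and \eqref{eq:expand} follows.
\end{proof}

There are at most $n^{b+1}$ pairs $(S,\sig)$ in \eqref{eq:expand},
and determinants have circuits of polynomial size over every field
\cite{berk}. Since $\Imm_\la=\Imm_{\la'}$ in characteristic $2$, we
obtain Hartmann's result \cite{ha} in the following form.

\begin{corollary}\label{cor:easy}
If $|\la|=n\ge2$, then $L(\Imm_\la)\le n^{\beta(\la)+O(1)}$.
\end{corollary}

\section{Projection results for immanants}\label{sec:proj}

Let $\la^\circ$ be the diagram left when both the first row and the
first column of $\la$ are removed. Our key result holds over every
field.

\begin{proposition}\label{prop:proj}
Let $\la$ be a partition and let $m\ge2$.
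\begin{itemize}
\item[(i)] If $|\la^\circ|\ge 2m^4$, then $\HC_m\le\Imm_\la$.
\item[(ii)] If $\la_1-\la_2\ge m$ and $\la'_1-\la'_2\ge m$, then
$\HC_m\le\Imm_\la$.
\item[(iii)] If $\la_1-\la_2\ge m\,(b(\la')+2)$, then
$\Per_m\le\Imm_\la$.
\end{itemize}
\end{proposition}

Every diagram that is far from a column falls under one of these
cases.

\begin{corollary}\label{cor:proj}
Let $\la$ be a partition and let $m\ge2$.
\begin{itemize}
\item[(i)] If $b(\la)\ge5m^4$ and $b(\la')\ge5m^4$, then
$\HC_m\le\Imm_\la$.
\item[(ii)] If $b(\la)\ge 11m^5$, then $\HC_m\le\Imm_\la$ or
$\Per_m\le\Imm_\la$.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition \ref{prop:proj}(i) we may assume $|\la^\circ|<2m^4$.
We have $b(\la)=\la_1-1+|\la^\circ|$ and $\la_2\le|\la^\circ|+1$, and
likewise for $\la'$. Hence
\[
\la_1-\la_2>b(\la)-4m^4,\qquad \la'_1-\la'_2>b(\la')-4m^4.
\]
So (i) follows from Proposition \ref{prop:proj}(ii). In (ii) we may
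assume $b(\la')<5m^4$, since otherwise (i) applies. Then
$\la_1-\la_2>11m^5-4m^4\ge m(5m^4+1)\ge m(b(\la')+2)$, and
Proposition \ref{prop:proj}(iii) applies.
\end{proof}

For diagrams with a very long first column we need a different
projection.

\begin{proposition}\label{prop:clique}
Let $k\ge3$, $N\ge1$ and $b=b(\la)$. If $b\ge2k^2$ and
$|\la|\ge4b^2N^2$, then $\CL_{k,N}\le\Imm_\la$.
\end{proposition}

Our last projection is not needed for the main theorems. It is
explicit, and it loses much less on wide diagrams.

\begin{proposition}\label{prop:wide}
Suppose that $\la_2\ge1$, and that $\chr\F$ is $0$ or exceeds the
separation of $\la$. Then $\Per_{\la_2}\le\Imm_\la$.
\end{proposition}

Thus the immanant of the staircase $(n,n-1,\dots,1)$ projects to
$\Per_{n-1}$ over every field. In characteristic $0$ we also have
$\Per_{\la_1-\la_2}\le\Imm_\la$ by \cite[Sec.~3]{bb}. So there every
immanant projects to a permanent whose size is at least half the
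width $\la_1$.

\section{Computing immanants from cycle covers}\label{sec:covers}

Let $G$ be a digraph on $n$ vertices whose edge weights are scalars
or variables, and let $A$ be its weighted adjacency matrix. A
\textit{cycle cover} of $G$ is a permutation $\pi$ of the vertices
such that each $i\to\pi(i)$ is an edge. Take commuting indeterminates
$p_1,p_2,\dots$, and write $p_\rho=p_{\rho_1}p_{\rho_2}\cdots$ for a
partition $\rho$. We put
\[
Z(G)=\sum_\pi p_{\rho(\pi)}\prod_i A_{i,\pi(i)},
\]
where $\rho(\pi)$ is the cycle type of $\pi$. For $|\la|=|\rho|=n$,
let $\chi_\la(p_\rho)\in\F$ be the value of $\chi_\la$ on the cycle
type $\rho$, and extend this linearly over $\F[X]$. Then
$\imm_\la(A)=\chi_\la(Z(G))$. The empty partition has character
value $1$.

The following way of padding a matrix with cycles goes back to
Hartmann \cite{ha} and B\"urgisser \cite[Lemma 5.1]{bur1}.

\begin{lemma}\label{lem:pad}
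Suppose $G$ has a vertex whose outgoing edges all have scalar
weights. Let $\nu$ be a partition, possibly empty, such that $G$ has
$|\la|-|\nu|$ vertices. If $\chi_\la(Z(G)p_\nu)=\gamma f$ with
$0\neq\gamma\in\F$, then $f\le\Imm_\la$.
\end{lemma}

\begin{proof}
Add to $G$ disjoint cycles of lengths $\nu_1,\nu_2,\dots$ with
weights $1$. This multiplies $Z(G)$ by $p_\nu$. Then divide by
$\gamma$ the weights of the edges leaving the given vertex.
\end{proof}

The \textit{hook} of a box $x$ of $\la$ consists of $x$, the boxes to
its right in its row, and the boxes below it in its column. Let
$h(x)$ be its size, and let $l(x)$ be the number of boxes below $x$.
Let $\la\setminus x$ be the diagram obtained by deleting the hook and
moving the boxes strictly southeast of $x$ one step northwest. The
Murnaghan--Nakayama rule \cite[Sec.~2.4]{jk} states that
\begin{equation}\label{eq:MN}
\chi_\la(p_rp_\nu)=\sum_{x:\,h(x)=r}(-1)^{l(x)}
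\chi_{\la\setminus x}(p_\nu).
\end{equation}
The corner box $(1,1)$ has the hook length $h=\la_1+\la'_1-1$. This
is larger than all other hook lengths, and
$\la\setminus(1,1)=\la^\circ$. Therefore
\begin{equation}\label{eq:top}
\chi_\la(p_hp_\nu)=(-1)^{\la'_1-1}\chi_{\la^\circ}(p_\nu),\qquad
\chi_\la(p_rp_\nu)=0\quad\text{if }r>h.
\end{equation}
Let $\eta(\la)$ be the partition of $|\la|$ formed by the hook
lengths of the diagonal boxes. Its parts are distinct, and there are
at most $\sqrt{|\la|}$ of them. Iterating \eqref{eq:top} gives the
classical formula
\begin{equation}\label{eq:diag}
\chi_\la(p_{\eta(\la)})=\pm1.
\end{equation}

To \textit{stretch} a vertex to length $r$ is to replace it by a
directed path with $r$ vertices and weights $1$. The incoming edges
are attached to the first vertex of the path and the outgoing edges
to the last. This preserves the cycle covers and their weights, and
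adds $r-1$ to the length of the cycle through the vertex.

For $\ell>m\ge2$, let $G_{m,\ell}$ be the complete loopless digraph
on $\{1,\dots,m\}$, with weights $X_{ij}$, in which the vertex $1$ is
stretched to length $\ell-m+1$. The first vertex of the stretched
path satisfies the hypothesis of Lemma \ref{lem:pad}. Separating the
covers with one cycle from the others gives the following.

\begin{lemma}\label{lem:G}
We have $Z(G_{m,\ell})=\HC_m\,p_\ell+R$, where $R$ is an
$\F[X]$-linear combination of products $p_rp_\tau$ such that
$\ell-m+2\le r<\ell$ and $\tau$ is a nonempty partition with no part
equal to $1$.
\end{lemma}

\section{The digraphs $T_{m,c,h}$}\label{sec:T}

Let $m\ge 2$, $c\ge2$ and $h\ge m$, and put $K=3(m-1)^2$. We
construct a digraph that computes $\HC_m$ using one cycle of length
$h$ and $K$ cycles of length $c$, apart from terms with a cycle
longer than $h$. Gadgets in which unwanted covers cancel go back to
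Valiant \cite{val}, and were used for immanants in
\cite{dra,cur,dwg}. As in Curticapean's edge gadget \cite{cur}, our
cancellations pair covers of the same cycle type. What we need in
addition is that $c$ is arbitrary and that the surviving coefficient
is $1$.

The digraph $T_{m,c,h}$ has three kinds of pieces.
\begin{itemize}
\item The \textit{stem} is a directed path with $h-m+1$ vertices. Its
first vertex is its \textit{entrance} and its last vertex is its
\textit{exit}. It has label $1$.
\item The \textit{tokens} are single vertices $v_2,\dots,v_m$.
\item For each \textit{level} $t\in\{1,\dots,m-1\}$ and each
\textit{label} $j\in\{2,\dots,m\}$ there is one \textit{site}. It
consists of three disjoint directed cycles $(a_1\cdots a_c)$,
$(f_1\cdots f_c)$ and $(g_1\cdots g_c)$. Its entrances are $a_1$ and
$f_1$, and its exits are $a_1$ and $g_c$.
\end{itemize}
All edges inside these pieces have weight $1$. Each site with label
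$j$ is joined to the token $v_j$ by the four edges
\[
a_c\to v_j,\quad v_j\to a_2\quad\text{(weight $1$)},\qquad
f_c\to v_j,\quad v_j\to g_1\quad\text{(weight $-1$)}.
\]
Finally we add the \textit{track edges}, regarding the stem as lying
at both levels $0$ and $m$. For $0\le t\le m-1$ and $i\ne j$, there
is an edge of weight $X_{ij}$ from each exit at level $t$ with label
$i$ to each entrance at level $t+1$ with label $j$.

The digraph has $h+cK$ vertices, and the edges leaving a token have
scalar weights.

\begin{lemma}\label{lem:T}
We have
\[
Z(T_{m,c,h})=\HC_m\sum_{i=0}^{m-1}(-1)^i\binom{m-1}{i}
\,p_{h+2ci}\,p_c^{K-2i}.
\]
\end{lemma}

\begin{proof}
Fix a cycle cover and a site with label $j$. The vertex $a_1$ is
reached either from $a_c$ or by a track edge, and $a_c$ is followed
either by $a_1$ or by $v_j$. So a track edge of the cover arrives at
$a_1$ if and only if the cover uses $a_c\to v_j$. In the same way,
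\begin{itemize}
\item a track edge arrives at $f_1$ if and only if $f_c\to v_j$ is
used;
\item a track edge leaves $a_1$ if and only if $v_j\to a_2$ is used;
\item a track edge leaves $g_c$ if and only if $v_j\to g_1$ is used.
\end{itemize}
The edges inside the site, other than $a_c\to a_1$, $f_c\to f_1$,
$a_1\to a_2$ and $g_c\to g_1$, are always used. Now $v_j$ has one
predecessor and one successor in the cover. Hence exactly one track
edge of the cover enters a site with label $j$, and exactly one
leaves a site with label $j$.

Call the cover \textit{bad} if for some $j$ these two sites differ,
and consider the least such $j$. In the site that is entered but not
left, there are two possibilities. Either the cover runs along
$a_1\to\dots\to a_c\to v_j$ and the $f$- and $g$-cycles are closed,
or it runs along $f_1\to\dots\to f_c\to v_j$ and the $a$- and
$g$-cycles are closed. Exchange these two configurations, redirecting
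the incoming track edge to the other entrance. This does not change
which sites are entered or left, so it is an involution on the bad
covers, without fixed points. It preserves the cycle type and
multiplies the weight by $-1$. So the bad covers contribute $0$.

In any other cover, there is for each $j$ one \textit{active} site
with label $j$, which is both entered and left. Every other site is
covered by its own three cycles. An active site and its token are
covered in one of four ways:
\[
\begin{array}{l|c|l|c}
\text{route from entrance to exit}&\text{vertices}&
\text{closed $c$-cycles}&\text{weight}\\ \hline
a_1&1&(v_j\,a_2\cdots a_c),\ f,\ g&+1\\
a_1\cdots a_c\,v_j\,g_1\cdots g_c&2c+1&f&-1\\
f_1\cdots f_c\,v_j\,a_2\cdots a_c\,a_1&2c+1&g&-1\\
f_1\cdots f_c\,v_j\,g_1\cdots g_c&2c+1&a&+1
\end{array}
\]
The cycle through the stem meets one active site at each of the
levels $1,\dots,m-1$. There are only $m-1$ active sites, so it meets
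all of them, and their labels $j_1,\dots,j_{m-1}$ form an ordering of
$2,\dots,m$. The track edges contribute
$X_{1j_1}X_{j_1j_2}\cdots X_{j_{m-1}1}$. These products are exactly
the monomials of $\HC_m$. Each ordering occurs, with independent
choices of the $m-1$ routes.

If all the routes are of the first kind, the cycle through the stem
has length $h$ and there are $K$ further cycles, all of length $c$.
Replacing one such route by a long one adds $2c$ to the cycle through
the stem and removes two $c$-cycles. The three long routes have total
weight $-1$. Choosing the $i$ active sites with long routes gives the
formula.
\end{proof}

\section{Proof of Proposition \ref{prop:proj}}\label{sec:proof}

Throughout this section $h=\la_1+\la'_1-1$.

\begin{proof}[Proof of \textup{(i)}]
Consider the partitions $\rho$ of $|\la^\circ|$ that have at most one
part equal to $1$ and satisfy $\chi_{\la^\circ}(p_\rho)\neq0$ in
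$\F$. By \eqref{eq:diag}, $\eta(\la^\circ)$ is one of them. Among
them choose $\rho$ with the largest number of parts.

Suppose first that $\rho$ has a part $\ell>m$, and write
$p_\rho=p_\ell p_\nu$. Each product $p_rp_\tau p_\nu$ arising from
the remainder $R$ in Lemma \ref{lem:G} corresponds to a partition
with more parts than $\rho$ and with the same number of parts equal
to $1$. By the choice of $\rho$, the character $\chi_{\la^\circ}$
vanishes on it in $\F$. So \eqref{eq:top} gives
\[
\chi_\la\bigl(Z(G_{m,\ell})\,p_hp_\nu\bigr)
=\pm\chi_{\la^\circ}\bigl(Z(G_{m,\ell})\,p_\nu\bigr)
=\pm\chi_{\la^\circ}(p_\rho)\,\HC_m,
\]
and Lemma \ref{lem:pad} applies.

Suppose now that all parts of $\rho$ are at most $m$. Then some
$c\in\{2,\dots,m\}$ occurs at least $K=3(m-1)^2$ times in $\rho$, for
otherwise
\[
|\la^\circ|\le K(1+2+\dots+m)=\tfrac32\,m(m-1)(m^2-1)<2m^4.
\]
Write $p_\rho=p_c^Kp_\nu$. Since $\la$ fits in an $h$ by $h$ square,
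we have $h^2\ge2m^4$. So $h\ge m$ and $T_{m,c,h}$ is defined. By
\eqref{eq:top}, the terms with $i\ge1$ in Lemma \ref{lem:T} are
killed by $\chi_\la$, and
\[
\chi_\la\bigl(Z(T_{m,c,h})\,p_\nu\bigr)
=\chi_\la(p_hp_c^Kp_\nu)\,\HC_m
=\pm\chi_{\la^\circ}(p_\rho)\,\HC_m .
\]
Again Lemma \ref{lem:pad} applies.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The boxes $(1,2)$ and $(2,1)$ exist, and their hook lengths are
$h-1-(\la'_1-\la'_2)$ and $h-1-(\la_1-\la_2)$. Hook lengths decrease
along rows and down columns. So $h>m$, and every box other than the
corner has hook length less than $h-m$. Apply Lemma \ref{lem:G} with
$\ell=h$. The numbers $r$ occurring in $R$ are not hook lengths of
$\la$, so \eqref{eq:MN} kills the corresponding terms. With
$\nu=\eta(\la^\circ)$, formula \eqref{eq:diag} gives
\[
\chi_\la\bigl(Z(G_{m,h})\,p_\nu\bigr)
=\chi_\la(p_{\eta(\la)})\,\HC_m=\pm\HC_m,
\]
and Lemma \ref{lem:pad} applies.
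\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put $q=b(\la')+2$. Let $G$ be the complete digraph with loops on
$\{1,\dots,m\}$, with weights $X_{ij}$, in which every vertex is
stretched to length $q$. Its cycle covers correspond to the monomials
of $\Per_m$, and all their cycles have length at least $q$.

Every box outside the first row has hook length less than $q$. So if
$q\le r\le\la_1-\la_2$, the only box of hook length $r$ is
$x=(1,\la_1-r+1)$. Here $l(x)=0$, and $\la\setminus x$ is $\la$ with
its first row shortened by $r$. Since $mq\le\la_1-\la_2$, we can
apply this to all the cycles of a cover in turn. Let
$\mu=(\la_1-mq,\la_2,\la_3,\dots)$ and $\nu=\eta(\mu)$. By
\eqref{eq:MN} and \eqref{eq:diag},
\[
\chi_\la\bigl(Z(G)\,p_\nu\bigr)=\chi_\mu(p_\nu)\,\Per_m=\pm\Per_m .
\]
As $q\ge2$, Lemma \ref{lem:pad} applies.
\end{proof}

\section{Proofs of Propositions \ref{prop:clique} and
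\ref{prop:wide}}\label{sec:other}

\begin{proof}[Proof of Proposition \textup{\ref{prop:clique}}]
We construct two digraphs $Y$ and $B$ on one vertex set $V$, using
the same letters for their adjacency matrices. We then arrange that
the inner sum in \eqref{eq:expand} depends only on $Y$, and the
determinant only on $B$.

Let $\eta(\tilde\la)=(\eta_1,\dots,\eta_d)$. This is a partition of
$b\ge18$, and $d\le\sqrt b$. Arrange $b$ \textit{positions} on $d$
oriented circles of lengths $\eta_1,\dots,\eta_d$, and mark one
position on each circle as its \textit{root}. The other positions
contain at least
\[
\sum_{t=1}^d\Bigl\lfloor\frac{\eta_t-1}2\Bigr\rfloor
\ge\frac b2-\sqrt b\ge\frac b4\ge\binom k2
\]
disjoint pairs of consecutive positions. For each $1\le i<j\le k$,
take one such pair, and name its first position $(i,j)$ and its
second $(j,i)$.

The set $V$ has $N$ vertices $(i,j,a)$, $1\le a\le N$, at each named
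position $(i,j)$. It has a single vertex at each unnamed position,
and in particular at each root. The digraph $Y$ has an edge from
every vertex to every vertex at the next position on the same circle.
For $i<j$, the edge $(i,j,a)\to(j,i,a')$ has weight $X_{i,a;j,a'}$.
All other edges of $Y$ have weight $1$. The edges of $B$ have weight
$1$ and form disjoint cycles $\Gamma_{i,a}$, where $\Gamma_{i,a}$
passes through the $k-1$ vertices $(i,j,a)$, $j\ne i$. The vertices
at unnamed positions are isolated in $B$.

Now we form a digraph $G$. Start with $Y$. For each edge $u\to v$ of
$Y$, and separately for each edge $u\to v$ of $B$, add a new cycle
$(z_1\cdots z_{b+1})$ with weights $1$, together with edges
$u\to z_1$ and $z_{b+1}\to v$. For an edge of $Y$, these two edges
have weights $Y_{uv}$ and $1$. For an edge of $B$, they have weights
$1$ and $-1$. The number of vertices so far is at most
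\[
bN+(b+1)(bN^2+bN)\le 4b^2N^2-(b+1).
\]
So we can add one disjoint cycle, with weights $1$ and length greater
than $b$, to reach exactly $|\la|$ vertices. The adjacency matrix of
$G$ has the form
\[
A=\begin{pmatrix}Y&U\\ W&M\end{pmatrix},
\]
where $M$ is a permutation matrix. On each of the cycles
$(z_1\cdots z_{b+1})$ we have
$(M^{-1})_{z_1,z_{b+1}}=M_{z_{b+1},z_1}=1$. Hence $UM^{-1}W=Y-B$.

A cycle of $G$ that leaves $V$ has length greater than $b$. So only
sets $S\subseteq V$ contribute to \eqref{eq:expand}. For these we
have $A[S]=Y[S]$ and, taking a Schur complement,
\[
\det A[S^c]=\det M\cdot\det B[V\setminus S].
\]
This is nonzero only if $S$ consists of all the vertices at unnamed
positions together with a union of cycles $\Gamma_{i,a}$.

Every cycle of $Y$ goes around one circle. It does so exactly once,
because the root position has a single vertex. So if $S$ contains all
the root vertices and $Y[S]$ has a cycle cover, then $S$ has exactly
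one vertex at each position. The cover is then unique, and it has
type $\eta(\tilde\la)$.

The contributing sets $S$ are thus given by the choices of one cycle
$\Gamma_{i,a_i}$ for each $i$. For such a set, the cover of $Y[S]$
has weight $\prod_{i<j}X_{i,a_i;j,a_j}$. Also $B[V\setminus S]$ is
the matrix of a permutation with $k(N-1)$ cycles of length $k-1$, so
its determinant is a sign independent of $S$. By \eqref{eq:expand}
and \eqref{eq:diag},
\[
\imm_\la(A)=\pm\chi_{\tilde\la}(p_{\eta(\tilde\la)})\,\CL_{k,N}
=\pm\CL_{k,N}.
\]
Lemma \ref{lem:pad}, with $\nu$ empty, removes the sign.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:wide}}]
As in \cite{bb}, we use a block of rank one, but here it is not a
direct summand. Put $q=\la_1$ and $k=\la_2$, so that $\la'_i\ge2$
exactly when $i\le k$. For $1\le i\le q$, take a directed path from
$y_i$ to $z_i$ with $\la'_i$ vertices and weights $1$. Add all edges
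$z_i\to y_j$, with weight $1$. For $i\le k$, let $w_i$ be the second
vertex of the $i$th path. Replace the edges $y_i\to w_i$ by all the
edges $y_i\to w_j$, $i,j\le k$, with weights $X_{ij}$. Call the
resulting digraph $G$.

A cycle cover of $G$ is given by $\sig\in\cS_q$ and
$\tau\in\cS_k\subseteq\cS_q$, and uses the edges
$z_i\to y_{\sig(i)}$ and $y_i\to w_{\tau(i)}$. It passes from $z_i$
to $z_{\tau\sig(i)}$ in $\la'_{\tau\sig(i)}$ steps. Let $\rho^\sig$
be the partition obtained by summing the $\la'_i$ over each cycle of
$\sig$. Then the cover has type $\rho^{\tau\sig}$, and so
\[
Z(G)=\Per_k\sum_{\sig\in\cS_q}p_{\rho^\sig}.
\]

We compute the resulting character sum over the integers, reading the
$p_r$ as power sums in $x_1,x_2,\dots$. Then $p_{\rho^\sig}$ is the
sum of $\prod_i x_{\phi(i)}^{\la'_i}$ over the maps $\phi$ that are
constant on the cycles of $\sig$. In the signed sum over $\sig$, only
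the injective maps survive. Thus
\[
\sum_\sig\sgn(\sig)\,p_{\rho^\sig}=\gamma\,m_{\la'},\qquad
\gamma=\prod_i(\la_i-\la_{i+1})!,
\]
where $m_{\la'}$ is the monomial symmetric function. We have
$\chi_\la(p_{\rho^\sig})=(-1)^{|\la|-q}\sgn(\sig)
\langle s_{\la'},p_{\rho^\sig}\rangle$. Also
$\langle s_{\la'},m_{\la'}\rangle=1$, because the Kostka matrix is
unitriangular. So $\chi_\la(Z(G))=\pm\gamma\,\Per_k$. By hypothesis
$\gamma\ne0$ in $\F$, and Lemma \ref{lem:pad} applies at the vertex
$z_1$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and
\ref{thm:clique}}\label{sec:final}

Let $(g_n)\in\VNP$, and let $m(n)$ be as in Theorem
\ref{thm:valiant}. Then for every partition $\la$,
\begin{equation}\label{eq:hard}
\beta(\la)\ge 11\,m(n)^5\quad\Longrightarrow\quad g_n\le\Imm_\la .
\end{equation}
This follows from Corollary \ref{cor:proj}(i) if $\chr\F=2$, and from
Corollary \ref{cor:proj}(ii) otherwise.

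\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
The family $(\Imlan)$ lies in $\VNP$ by (i) and Proposition
\ref{prop:vnp}. Given $(g_n)\in\VNP$, condition (ii) provides a
function $t(n)=O(m(n)^{5/\delta})$ with
$\beta(\la^{(t(n))})\ge11\,m(n)^5$ for all $n$. This function is
polynomially bounded, and $g_n\le\Imm_{\la^{(t(n))}}$ by
\eqref{eq:hard}.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:clique}}]
The family $(\CL_{N,N})$ lies in $\VNP$, as one sees by encoding
$(a_1,\dots,a_N)$ by a $0,1$ matrix as in Proposition \ref{prop:vnp}.
We also have $\CL_{k,N}\le\CL_{N,N}$ for $k\le N$: for $j>k$, set
$X_{i,a;j,a'}$ equal to $1$ if $a'=1$ and to $0$ otherwise. Let
$m(N)$ be given by Theorem \ref{thm:valiant} for the family
$(\CL_{N,N})$. Choose $C$ so that
$N^C\ge4\,(11\,m(N)^5)^2N^2$ for all $N\ge3$.

Now let $\la$, $k$ and $N$ be as in the theorem. We may assume
$\beta(\la)=b(\la)$, replacing $\la$ by $\la'$ if necessary in
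characteristic $2$. If $b(\la)\ge11\,m(N)^5$, then
$\CL_{k,N}\le\CL_{N,N}\le\Imm_\la$ by \eqref{eq:hard}. Otherwise
$|\la|\ge N^C\ge4\,b(\la)^2N^2$, and Proposition \ref{prop:clique}
applies.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:dichotomy}}]
If the excess is bounded, then the family lies in $\VP$ by Corollary
\ref{cor:easy}. Conversely, suppose that the family lies in $\VP$ and
has unbounded excess. Put $N(n)=\lfloor|\lambn|^{1/C}\rfloor$. Since
$N(n)=\Omega(n^{\delta/C})$, there is a $\gamma$ with
$L(\Imlan)<N(n)^\gamma$ for all large $n$. For each $k\ge3$,
infinitely many $n$ satisfy $\beta(\lambn)\ge2k^2$ and $N(n)\ge k$.
By Theorem \ref{thm:clique}, $L(\CL_{k,N})<N^\gamma$ for infinitely
many $N$. As $\gamma$ does not depend on $k$, this contradicts the
hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berk} S.~J. Berkowitz, \textit{On computing the determinant
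in small parallel time using a small number of processors}, Inform.
Process. Lett. \textbf{18} (1984), 147--150.

\bibitem{be} M.~Bl\"aser and C.~Engels, \textit{Parameterized
Valiant's classes}, Proc. IPEC 2019.

\bibitem{bb} J.-L. Brylinski and R.~Brylinski, \textit{Complexity and
completeness of immanants}, arXiv:cs/0301024 (2003).

\bibitem{bur1} P.~B\"urgisser, \textit{The computational complexity
of immanants}, SIAM J. Comput. \textbf{30} (2000), 1023--1040.

\bibitem{bur_book} P.~B\"urgisser, \textit{Completeness and Reduction
in Algebraic Complexity Theory}, Springer, 2000.

\bibitem{cur} R.~Curticapean, \textit{A full complexity dichotomy for
immanant families}, Proc. STOC 2021; arXiv:2102.04340.

\bibitem{dwg} X.~Dong, T.~Wu and X.~Gao, \textit{Solution to an open
problem on the computational complexity of immanant},
arXiv:2608.24045 (2026).

\bibitem{ha} W.~Hartmann, \textit{On the complexity of immanants},
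Linear and Multilinear Algebra \textbf{18} (1985), 127--140.

\bibitem{jk} G.~James and A.~Kerber, \textit{The Representation
Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{ma} I.~G. Macdonald, \textit{Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{mm} S.~Mertens and C.~Moore, \textit{The complexity of the
fermionant and immanants of constant width}, Theory Comput.
\textbf{9} (2013), 273--282.

\bibitem{dra} N.~de Rugy-Altherre, \textit{Determinant versus
permanent: salvation via generalization?}, Proc. CiE 2013;
arXiv:1309.2156.

\bibitem{val} L.~G. Valiant, \textit{Completeness classes in
algebra}, Proc. STOC 1979, 249--261.

\end{thebibliography}

\end{document}
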